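\documentclass[aps,11pt,notitlepage,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PV}{\mathrm P\!\!\int}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Validity and Breakdown of Heavy Quark Reciprocity in Two-Dimensional Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reciprocity between the fragmentation function of a heavy quark and its distribution in the hadron is tested non-perturbatively in $1+1$ dimensions. In QCD at large $N_c$ it fails for every meson and all positive quark masses: it survives at the endpoint, but the fragmentation function has a plateau, for which an explicit lower bound is proved. In the massless Schwinger model it is exact at leading power in the heavy quark mass, and its first violation in the mean momentum fraction is found in closed form.
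\end{abstract}

\maketitle

\section{Introduction}

A fast heavy hadron shares its momentum between the heavy quark and a light lump. A fast heavy quark shares its momentum between the hadron it becomes and the light matter it leaves behind. The first sharing is described by the distribution $f_Q(x)$, the second by the fragmentation function $D(z)$. The reciprocity relation states that they have the same shape,
\begin{equation}\label{recip}
 D(z)\propto f_Q(z).
\end{equation}
It goes back to \cite{GL,KLP} and has support in perturbation theory \cite{Gardi,Neubert}. Kiselev \cite{Kiselev} has recently argued that it holds at the soft stage of fragmentation, because the light matter should take the same most probable distribution in both cases. This argument makes no use of the number of dimensions. It can therefore be tested in two-dimensional gauge theories without free quarks, where both functions can be calculated from their definitions.

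In Section \ref{sec-2} we describe the heavy meson of the 't~Hooft model and continue its wave function to complex momentum fractions. In Section \ref{sec-3} we derive the fragmentation function, keeping the flux of the Wilson line. This removes the singularity of the formula in \cite{JMX} and gives the exact relations that replace (\ref{recip}). In Section \ref{sec-4} we prove the main result: $zD(z)$ has a plateau that never vanishes and that sets in within the soft region, so (\ref{recip}) fails. In Section \ref{sec-5} we show that (\ref{recip}) does hold in the massless Schwinger model, and we find its accuracy. Section \ref{sec-6} contains a comparison with earlier work.

\section{Light lump and partons at large $N_c$\label{sec-2}}

We use the light-front coordinates $\tau=(x^0+x^1)/2$ and $\xi=(x^0-x^1)/2$. Momentum means $p=p^0+p^1$, and $P^-=P^0-P^1$ generates the evolution in $\tau$. In two-dimensional QCD at large $N_c$ we set $g^2N_c/2\pi=1$, so that the string tension is $\sigma=\pi/2$. A flux tube of length $|\Delta\xi|$ then contributes $\pi|\Delta\xi|$ to $P^-$. A quark of mass $m$ contributes $r/p$, with $r=m^2-1$.

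Let $H$ be any meson $Q\bar q$, ground or excited, with mass $m_H$ and quark masses $m_Q\geq m_q>0$. The light lump is a single antiquark, and $f_Q(x)=\phi^2(x)$. The real normalized wave function obeys 't~Hooft's equation \cite{tHooft}
\begin{equation}\label{tH}
 V(x)\phi(x)=\PV_0^1\frac{\phi(y)\,dy}{(y-x)^2},\qquad
 V(x)=\frac{r_Q}{x}+\frac{r_q}{1-x}-m_H^2 ,
\end{equation}
where the integral is a finite part. We take the following standard properties of its solutions from \cite{tHooft,Einhorn1}. The function $\phi$ is smooth on $(0,1)$, and at the two ends
\begin{equation}\label{ends}
 \phi\sim x^{\beta_Q},\qquad \phi\simeq c\,(1-x)^{\beta_q},\qquad
 \pi\beta\cot\pi\beta=-r,\quad 0<\beta<1 .
\end{equation}
These asymptotic forms may be differentiated. They are of the Kuti--Weisskopf type \cite{KW}.

Multiplying (\ref{tH}) by $\phi$ and integrating gives
$$
 m_H^2=\int_0^1\Big(\frac{m_Q^2}{x}+\frac{m_q^2}{1-x}\Big)\phi^2dx
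 +\frac12\int_0^1\!\!\int_0^1\frac{(\phi(x)-\phi(y))^2}{(x-y)^2}\,dx\,dy .
$$
Hence $m_H>m_Q$. Since $\langle1/x\rangle\geq1/\langle x\rangle$, the mean momentum fraction of the lump satisfies
\begin{equation}\label{delta}
 \delta\equiv\int_0^1(1-x)f_Q(x)\,dx\leq1-\frac{m_Q^2}{m_H^2}\leq\frac{2\bar\Lambda}{m_H},
 \qquad\bar\Lambda=m_H-m_Q .
\end{equation}
The soft region is the region where $1-x$ is of order $\delta$.

To continue $\phi$ out of the interval, introduce
\begin{equation}\label{F}
 F(x)=\int_0^1\frac{\phi(y)\,dy}{(y-x)^2}=\int_0^1\frac{\phi'(y)\,dy}{y-x},\qquad x\notin[0,1].
\end{equation}
This function is real on $E=(-\infty,0)\cup(1,\infty)$ and is $O(|x|^{-2})$ at infinity. By (\ref{ends}) and the usual estimates for Cauchy integrals \cite{Musk}, it is $O(|x|^{\beta_Q-1})$ near $0$ and $O(|1-x|^{\beta_q-1})$ near $1$. Its limit on $(0,1)$ from above is the finite-part integral plus $i\pi\phi'$. Therefore (\ref{tH}) is the boundary value of
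\begin{equation}\label{ode}
 i\pi\phi'+V\phi=F .
\end{equation}
The coefficients of this equation are analytic in the upper half-plane, so it continues $\phi$ there. On $E$ we always take the limit from above.

The homogeneous equation is solved by
\begin{equation}\label{h}
 h(x)=\exp\frac i\pi\big[r_Q\ln x-r_q\ln(1-x)-m_H^2x\big],\qquad
 |h|=\begin{cases}e^{-r_Q},&x<0,\\ 1,&0<x<1,\\ e^{-r_q},&x>1.\end{cases}
\end{equation}
In the closed upper half-plane $|h|$ lies between two positive constant multiples of $\exp(m_H^2\,\im x/\pi)$. We have $(\phi/h)'=F/(i\pi h)$. The right side is integrable at $0$ and $1$, where $\phi$ vanishes, so
\begin{equation}\label{cont}
 \phi(x)=\frac{h(x)}{i\pi}\int_1^x\frac{F(y)}{h(y)}\,dy ,
\end{equation}
and the same formula holds with the lower limit $0$. Since $F/h=O(|y|^{-2})$, the constant
$$
 C=\frac1{i\pi}\int_1^\infty\frac{F(y)}{h(y)}\,dy
$$
does not depend on the direction in which the path goes to infinity in the closed upper half-plane. Thus,
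\begin{equation}\label{split}
 \phi=Ch+\chi,\qquad \chi(x)=-\frac{h(x)}{i\pi}\int_x^{\infty}\frac{F(y)}{h(y)}\,dy .
\end{equation}
On the vertical path one has $|h(x)/h(x+is)|\leq\mathrm{const}\cdot e^{-m_H^2s/\pi}$. It follows that $\chi$ is bounded in the upper half-plane and is $O(|x|^{-2})$ at infinity. It also solves (\ref{ode}).

\section{Heavy quark fragmentation at large $N_c$\label{sec-3}}

In the definition of Collins and Soper \cite{CS}, a quark of momentum $p_0$ is created at $\tau=0$ together with a light-like Wilson line running to $\xi=+\infty$. The function $D(z)$ is the number of hadrons $H$ per unit of $z=P/p_0$ in the final state, where $P$ is the hadron momentum. We calculate its leading term, of order $1/N_c$, at fixed $z$ and fixed masses. Mesons are treated as stable, so $D$ describes direct production, without feed-down from resonances.

In the gauge $A^+=0$ the Wilson line is the unit matrix, but its far end is a colour source at $\xi=L\to\infty$. Gauss' law determines the electric field up to a constant, and causality fixes that constant. Points with $\xi\to-\infty$ lie outside the future of the operator that created the state, so the field vanishes there. The whole flux therefore runs from the quark to the end of the line and adds $\pi(L-\xi)$ to $P^-$. The term $\pi L$ is common to all states and can be dropped. In the momentum representation $-\pi\xi=i\pi\partial_p$.

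At this order the hadron is produced by a single transition $Q(p)\to H(P)+q(p-P)$. It is caused by the same instantaneous gluon that gives the kernel of (\ref{tH}). If the heavy quark in $H$ has momentum $yP$, the gluon carries $p-yP$. For states normalized to delta functions of momentum, the matrix element of $P^-$ is, up to a phase,
$$
 \frac1{\sqrt{N_c}}\int_0^1\frac{P\,dy}{(p-yP)^2}\,\frac{\phi(y)}{\sqrt P}
 =\frac{F(p/P)}{N_c^{1/2}P^{3/2}} .
$$
This is the vertex used in \cite{JMX}. After the transition the flux is attached to $q$, and the colourless $H$ moves freely. The end of the line acts otherwise only through modes with momenta of order $1/L$. Such a mode can enter $H$ only through the endpoint (\ref{ends}), so its contribution is suppressed as $L^{-\beta_q}$ and disappears in the limit.

Let $u(p,\tau)$ and $v(P,p,\tau)$ be the amplitudes of the states $Q$ and $Hq$ with total momentum $p$. Then
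\begin{align}
 i\partial_\tau u&=\Big(\frac{r_Q}{p}+i\pi\partial_p\Big)u,\nonumber\\
 i\partial_\tau v&=\Big(\frac{m_H^2}{P}+\frac{r_q}{p-P}+i\pi\partial_p\Big)v
 +\frac{F(p/P)}{N_c^{1/2}P^{3/2}}\,u,\qquad v|_{\tau=0}=0.\label{schr}
\end{align}
The characteristics are $p=p_0-\pi\tau$: the string steadily drains the momentum of the quark. Along a characteristic $|u|$ is constant, and the ratio $w=v/u$, as a function of $x=p/P$, obeys
$$
 -i\pi w'+Vw=\frac{F}{\sqrt{N_cP}},\qquad w(1/z)=0 .
$$
Production ends at $x=1$. There the light quark has lost its momentum and leaves along the Wilson line, and a heavy quark that has not yet fragmented has too little momentum to make $H(P)$. The number of hadrons is therefore $|w(x\to1)|^2\,dP$. Since $(hw)'=ihF/(\pi\sqrt{N_cP})$ and $dP/P=dz/z$, we find
\begin{equation}\label{D}
 D(z)=\frac1{\pi^2N_cz}\bigg|\int_1^{1/z}F(x)\,\frac{h(x)}{|h(x)|}\,dx\bigg|^2
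 =\frac{|\phi(1/z)|^2}{N_cz}.
\end{equation}
The second equality follows from (\ref{cont}), because $F$ is real and $|h|$ is constant on the path. The same calculation for the antiquark fragmenting into the same meson gives $\bar D(z)=|\phi(1-1/z)|^2/(N_cz)$.

Formula (\ref{D}) has three direct consequences. First, for $\omega\to0^+$ the endpoint form (\ref{ends}) gives
$$
 F(1+\omega)\simeq c\,\omega^{\beta_q-1}\frac{\pi\beta_q}{\sin\pi\beta_q},\qquad
 h(1+\omega)\propto\omega^{-ir_q/\pi}.
$$
The integration in (\ref{D}), together with the factor $1/\pi$, divides the amplitude by $|\pi\beta_q-ir_q|=\pi\beta_q/\sin\pi\beta_q$. Reciprocity therefore holds at the endpoint, with a fixed coefficient:
\begin{equation}\label{endpoint}
 N_cD(z)\simeq c^2(1-z)^{2\beta_q}\simeq f_Q(z),\qquad z\to1 .
\end{equation}

Second, replacing the integrand in (\ref{D}) by its modulus and using (\ref{F}) gives an inequality that contains no masses:
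\begin{equation}\label{upper}
 \sqrt{N_czD(z)}\leq\frac{1-z}{\pi}\int_0^1\frac{\sqrt{f_Q(y)}\;dy}{(1-y)(1-zy)} .
\end{equation}
In particular, $D(z)$ is finite for all positive quark masses. The constant $1/\pi$ cannot be improved, since the two sides have the same asymptotic form as $z\to1$ when $\beta_q=1/2$.

Third, for $x>1$ we take the path in (\ref{split}) along the real axis. The Cauchy--Schwarz inequality gives
$$
 |\chi(x)|\leq\frac1\pi\int_x^\infty|F(y)|\,dy\leq\frac1\pi\int_0^1\frac{|\phi(y)|\,dy}{x-y}
 \leq\frac1{\pi\sqrt{x(x-1)}} .
$$
Thus, $zD(z)$ approaches a plateau, with an error bound that is the same for all mesons:
\begin{equation}\label{plateau}
 \Big|\sqrt{N_czD(z)}-A\Big|\leq\frac{z}{\pi\sqrt{1-z}},\qquad A=|C|\,e^{-r_q}.
\end{equation}

\section{Height of the plateau\label{sec-4}}

The constant $C$ is an oscillatory integral of a wave function that is not known explicitly, so it could in principle be tiny or zero. We exclude this by a maximum principle for $\rho=\im\chi$ on the real axis. Put
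$$
 \kappa=\max(1,\,m_q^{-2}),\qquad R=\sup_{x\in\mathbb R}|\rho(x)| .
$$

On $(0,1)$ the function $\phi$ is real and $|h|=1$, so $|\rho|\leq|C|$. At infinity $\rho\to0$. When $x$ tends to $1$ or $0$ from within $E$, $\phi$ tends to zero, so the upper limit of $|\rho|$ is at most $|C|e^{-r_q}$ or $|C|e^{-r_Q}$. Both numbers are at most $\kappa|C|$, because $e^{1-m^2}\leq m^{-2}$.

On $E$ the imaginary part of (\ref{ode}) reads $\pi\,\re\chi'+V\rho=0$. Since $\chi$ is bounded and analytic, its imaginary part is the Poisson integral of $\rho$. The Cauchy--Riemann equations then turn this condition into
\begin{equation}\label{robin}
 V(x)\rho(x)=\PV_{-\infty}^{\infty}\frac{\rho(x)-\rho(y)}{(y-x)^2}\,dy,\qquad x\in E .
\end{equation}

Suppose that $R>\kappa|C|$. Then $|\rho|$ attains the value $R$ at some point $x_0\in E$. Changing the sign of $\phi$ if necessary, we may take $\rho(x_0)=R$. The integrand in (\ref{robin}) is non-negative at $x=x_0$, and keeping only $0<y<1$ gives
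$$
 V(x_0)R\geq\frac{R-|C|}{x_0(x_0-1)} .
$$
Equivalently, $|C|\geq R\,Y(x_0)$, where
\begin{align*}
 Y(x)=1-x(x-1)V(x)&=m_q^2\,x+(x-1)(m_H^2x-m_Q^2)\\
 &=m_Q^2(1-x)-x\big[m_H^2(1-x)-m_q^2\big].
\end{align*}
Since $m_H>m_Q\geq m_q$, the first form shows that $Y>m_q^2$ for $x>1$, and the second that $Y>m_Q^2\geq m_q^2$ for $x<0$. Hence $R<|C|/m_q^2\leq\kappa|C|$, a contradiction. Thus,
\begin{equation}\label{maxp}
 |\im\chi|\leq\kappa|C| .
\end{equation}

If $C$ were zero, the analytic function $\chi=\phi$ would have no imaginary part and would vanish at infinity, so it would vanish identically. Therefore
\begin{equation}\label{nonzero}
 \lim_{z\to0}N_czD(z)=A^2>0\qquad\text{for every meson and all positive masses.}
\end{equation}
The functions $D$ and $f_Q$ are real-analytic on $(0,1)$, and $f_Q(z)\to0$ as $z\to0$. Hence (\ref{recip}) cannot hold on any interval of $z$.

The same constant $C$ governs the limit $x\to-\infty$, which describes the antiquark. By (\ref{h}) and (\ref{nonzero}), the ratio of the two plateaus is independent of the meson level:
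\begin{equation}\label{ratio}
 \lim_{z\to0}\frac{D(z)}{\bar D(z)}=e^{2(r_Q-r_q)}=\exp\frac{\pi(m_Q^2-m_q^2)}{\sigma}.
\end{equation}
This is the ratio of the Schwinger factors \cite{Schwinger1} for creating the pairs $q\bar q$ and $Q\bar Q$. Here it is exact at leading order in $1/N_c$, even for quarks too light for a tunnelling approximation.

Statement (\ref{nonzero}) concerns small $z$, whereas \cite{Kiselev} deals with the soft fragmentation of a heavy quark. To reach that region we need a bound on $C$ that is uniform in $m_Q$. Let $\delta\leq1/10$, and put
$$
 \ell=10\,\delta,\qquad J=(1-\ell,1),\qquad x_*=1-\frac\ell2+\frac{i\ell}2,\qquad c_*=\re\chi(x_*).
$$
The bounded harmonic function $\re[(\chi-c_*)^2]$ is non-positive at $x_*$. If $d\Pi$ is the Poisson measure of that point, this fact and (\ref{maxp}) give
$$
 \int(\re\chi-c_*)^2\,d\Pi\leq\int\rho^2\,d\Pi\leq\kappa^2|C|^2 .
$$
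On $J$ we have $d\Pi\geq dx/(\pi\ell)$ and $\phi=\re\chi+\re(Ch)$ with $|h|=1$. The triangle inequality then yields
\begin{equation}\label{var1}
 \int_J(\phi-c_*)^2dx\leq(1+\sqrt\pi)^2\kappa^2|C|^2\ell<80\,\kappa^2|C|^2\delta .
\end{equation}

On the other hand, a function concentrated at $1-x\sim\delta$ cannot be nearly constant on $J$. The definition of $\delta$ gives $\int_J\phi^2dx\geq1-\delta/\ell=0.9$, and
$$
 \Big(\int_J\phi\,dx\Big)^2\leq\int_J(1-x+\delta)\,\phi^2dx\int_J\frac{dx}{1-x+\delta}\leq2\delta\ln11 .
$$
Therefore
\begin{equation}\label{var2}
 \int_J(\phi-c_*)^2dx\geq\int_J\phi^2dx-\frac1\ell\Big(\int_J\phi\,dx\Big)^2
 \geq0.9-0.2\ln11>0.4 .
\end{equation}
Comparing (\ref{var1}) with (\ref{var2}), we obtain for every meson with $\delta\leq1/10$
\begin{equation}\label{lower}
 A^2>\frac1{200\,G\,\delta},\qquad G=\max(1,\,m_q^{-4})\;e^{2(m_q^2-1)} .
\end{equation}
The number $G\geq1$ depends only on the light quark mass. The constant $200$ is not optimal, and the estimate gives no information in the limit $m_q\to0$.

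By (\ref{plateau}) and (\ref{lower}), $N_cD\geq A^2/4$ as soon as $1-z\geq82\,G\delta$. Consider the window $\lambda\delta<1-z<2\lambda\delta$, with $\lambda\geq82\,G$ and $2\lambda\delta<1$. By (\ref{delta}), at fixed $\lambda$ it lies at $1-z=O(\bar\Lambda/m_Q)$. The weights of the two functions in this window obey
\begin{equation}\label{window}
 N_c\int D(z)\,dz>\frac{\lambda}{800\,G},\qquad\qquad\int f_Q(z)\,dz\leq\frac1\lambda ,
\end{equation}
where the second inequality follows from the definition of $\delta$. Thus, the ratio of $N_cD$ to $f_Q$ equals one at the endpoint, while the ratio of their weights exceeds $\lambda^2/(800\,G)$ further inside the soft region. This bound does not depend on $m_Q$, so reciprocity is not restored in the heavy quark limit.

The physical reason is visible in (\ref{schr}). In the meson the string ends on the lump, and the momentum it can take from the heavy quark is limited by the binding energy. In fragmentation the string is long-lived and keeps taking momentum until it breaks.

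\section{Reciprocity in the Abelian theory\label{sec-5}}

The opposite situation, in which screening starts at once, occurs in two-dimensional electrodynamics with a massless fermion of charge $e$. This theory is equivalent to a free boson $\varphi$ of mass $M=e/\sqrt\pi$ \cite{Schwinger2,CJS}. Add a heavy quark of charge $Ze$, with $Z$ a positive integer, and its Wilson line. The electric field is $Ze\,\Theta-M\varphi$, where $\Theta$ equals one between the quark and the line and zero elsewhere. The light matter contributes the integral over $\xi$ of the squared field to $P^-$.

We measure $\xi$ from the heavy quark, so that $\Theta=\theta(\xi)$, and insert
$$
 \varphi=\int_0^\infty\frac{dk}{\sqrt{4\pi k}}\,\big(ia_ke^{-ik\xi}+\mathrm{h.c.}\big).
$$
A boost sets the total momentum equal to $m_Q$. Heavy quark pairs give corrections of relative order $M^2/m_Q^2$ and are dropped. Then
\begin{equation}\label{PS}
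 P^-=\frac{m_Q^2}{m_Q-K}+\int dk\,\frac{M^2}{k}\Big(a_k-\frac Z{\sqrt k}\Big)^\dagger\Big(a_k-\frac Z{\sqrt k}\Big),
 \qquad K=\int dk\,k\,a_k^\dagger a_k .
\end{equation}
A lower cutoff on $k$ is understood; it can be removed in all the results below. Expanding in $1/m_Q$ and completing the square gives $P^-=m_Q+\mathcal H_0+K^2/m_Q+\dots$, where
$$
 \mathcal H_0=2\bar\Lambda+\int dk\,\Delta_k\,b_k^\dagger b_k,\qquad b_k=a_k-\alpha_k,
$$
$$
 \Delta_k=k+\frac{M^2}k,\qquad\alpha_k=\frac{ZM^2}{\sqrt k\,(k^2+M^2)},\qquad\bar\Lambda=\frac{\pi Z^2M}4 .
$$

At leading power the hadron is the vacuum of the operators $b_k$, and $f_Q$ is the distribution of $K=m_Q(1-x)$ in this state. Fragmentation starts from the bare quark, which is the vacuum of the operators $a_k$. The quanta $b_k^\dagger$ are the outgoing bosons, so $D$ is the distribution of the conserved quantity $K_b=\int dk\,k\,b_k^\dagger b_k=m_Q(1-z)$.

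Each vacuum is a coherent state of the other set of operators, with amplitude $\alpha_k$ or $-\alpha_k$. The occupation numbers are Poisson distributed with the same means in the two cases. Thus,
\begin{equation}\label{exact}
 \big\langle e^{-sm_Q(1-z)}\big\rangle_D=\big\langle e^{-sm_Q(1-x)}\big\rangle_{f_Q}
 =\exp\int d\nu\,(e^{-sk}-1),\qquad d\nu=\frac{dk}k\,\frac{Z^2M^4}{(k^2+M^2)^2}.
\end{equation}
Hence $D=f_Q$ in the heavy quark limit, including the normalization and to all orders in the coupling. The transform falls as $s^{-Z^2}$, which corresponds to the endpoint behaviour $(1-x)^{Z^2-1}$.

The emission spectrum can be checked covariantly, as in \cite{CKS}. The Fourier transform of the wedge $\Theta$ on the boson mass shell has modulus $2/(k\Delta_k)$. The source $ZeM\Theta$ therefore radiates $(2ZeM/k\Delta_k)^2\,dk/(4\pi k)=d\nu$ bosons.

To find the accuracy of (\ref{exact}), we treat $K^2/m_Q$ to first order. Note that $\int k\,d\nu=\bar\Lambda$, and put $\nu_2=\int k^2d\nu=Z^2M^2/2$. Adding $\eta K$ to $\mathcal H_0$ amounts to a boost that divides all momenta by $\sqrt{1+\eta}$ and multiplies $\mathcal H_0$ by the same factor. The ground state energy to first order is then
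$$
 2\bar\Lambda\sqrt{1+\eta}+\frac{\bar\Lambda^2+\nu_2}{m_Q(1+\eta)} .
$$
Its derivative at $\eta=0$ gives
\begin{equation}\label{meanx}
 m_Q\langle1-x\rangle=\bar\Lambda-\frac{\bar\Lambda^2+\nu_2}{m_Q}.
\end{equation}

For fragmentation we need $\langle K_b\rangle$ at late times. The correction to the final hadron's own cloud enters this quantity only at second order. We have
$$
 \frac{d\langle K_b\rangle}{d\tau}=\frac i{m_Q}\big\langle\{K,[K,K_b]\}\big\rangle,\qquad
 [K,K_b]=\int dk\,k^2\alpha_k\,(a_k-a_k^\dagger).
$$
The average is taken in the unperturbed state, which is coherent with $a_k=\alpha_k(1-e^{-i\Delta_k\tau})$. With $S_j=\int d\nu\,k^j\sin\Delta_k\tau$ and $T=\int d\nu\,k\cos\Delta_k\tau$, one obtains
$$
 \frac{d\langle K_b\rangle}{d\tau}=-\frac2{m_Q}\big[4(\bar\Lambda-T)S_2+S_3\big].
$$
Both $k^2d\nu$ and $\Delta_k$ are invariant under $k\to M^2/k$. Under this measure one may therefore replace $k$ by $\Delta_k/2$ and $1/k$ by $\Delta_k/2M^2$. It follows that $T=S_2'/2M^2$, so the term $TS_2$ integrates to zero, and
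$$
 \int_0^\infty S_2\,d\tau=\int\frac{k^2d\nu}{\Delta_k}=\frac{\bar\Lambda}4,\qquad
 \int_0^\infty S_3\,d\tau=\frac{\nu_2}2 .
$$
Hence $m_Q\langle1-z\rangle=\bar\Lambda-(2\bar\Lambda^2+\nu_2)/m_Q$. Comparing with (\ref{meanx}), we find, up to higher orders,
\begin{equation}\label{shift}
 \langle z\rangle-\langle x\rangle=\frac{\bar\Lambda^2}{m_Q^2}.
\end{equation}
Thus, even in this theory reciprocity holds only at leading power. Recoil makes the fragmentation function slightly harder than the distribution.

\section{Relevant earlier results\label{sec-6}}

The closest work is that of Jia, Mo and Xiong \cite{JMX}, who evaluated the Collins--Soper function in the 't~Hooft model for equal quark masses. In our notation their Eq.~(36) is
\begin{equation}\label{JMX}
 \frac{F^2(1/z)}{N_cz\,V^2(1/z)} .
\end{equation}
They noted that it diverges inside the physical region for $m<1$ and left this problem open. The numerator does not cancel the pole, since for the nodeless ground state $F$ has no zeros on $E$.

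Their symmetric cutoff on gluon zero modes sends half of the flux to each end of space, so that a single quark feels no force. Omitting $i\pi\partial_p$ from (\ref{schr}) indeed reproduces (\ref{JMX}), which also checks our normalization. That expression is the first term obtained by integrating (\ref{D}) by parts. It is a good approximation when the created quark is heavy and the plateau is exponentially small, which accounts for its agreement with NRQCD in \cite{JMX}. However, it misses the plateau, and it exceeds (\ref{endpoint}) by the factor $1/\cos^2\pi\beta_q$.

The last form in (\ref{D}) is the crossing relation of Drell, Levy and Yan \cite{DLY}, applied to the amplitude. Grieninger and Zahed \cite{GZ} used it as an estimate and evaluated it through (\ref{JMX}). The reaction $e^+e^-\to HX$ was studied in the 't~Hooft model much earlier by Einhorn \cite{Einhorn2}, who found that the naive parton picture fails for it, and by Brower, Spence and Weis \cite{BSW}. We have not compared their expressions with ours term by term, and we claim no priority for the crossing formula or its endpoint limit. To our knowledge, the inequalities (\ref{upper}), (\ref{plateau}), (\ref{lower}) and (\ref{window}), and the proof of (\ref{nonzero}) and (\ref{ratio}) for every meson, are new.

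A plateau is expected in string models of fragmentation \cite{Lund}, and its normalization provides a check. This check is not a proof, because it continues a WKB formula into the complex plane. High levels have $\phi\simeq\sqrt2\sin(\dots)$ and spacing $\pi^2$ in $m_H^2$ \cite{BSW}, so $|C|^2\to1/2$. The number of mesons produced on the plateau is then $e^{-2r_q}dm_H^2\,dP/(2\pi^2N_cP)$. A classical break at $(\tau,\xi)$ gives $P=p_0-\pi\tau$ and $m_H^2/P\simeq\pi\xi$, and the space-time element is $2\,d\tau\,d\xi$. The breaking rate per unit length and time is therefore
$$
 \frac1{N_c}\,\frac{\sigma}{2\pi}\,e^{-\pi(m_q^2-1)/\sigma}.
$$
This is the leading Schwinger term with its correct prefactor, multiplied by the colour weight $1/N_c$. The plateau also shows that the $1/N_c$ expansion is not uniform as $z\to0$. In string models the spectrum is cut off there by the area law, which we have not derived.

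Coherent emission in the Schwinger model is due to Casher, Kogut and Susskind \cite{CKS}. The mechanism behind (\ref{exact}) is the one that makes absorption and emission bands mirror images for linearly coupled oscillators \cite{HR}. Its perturbative counterpart is Gardi's equality of the two functions in the approximation of a single dressed gluon \cite{Gardi}. The shift (\ref{shift}) is proportional to $Z^4$, so it is invisible in a single-boson approximation and is consistent with that equality.

\section{Conclusion}

We have tested heavy quark reciprocity in two gauge theories in which both functions can be calculated. In the massless Schwinger model it is exact at leading power, and the mean momentum fractions differ by $\bar\Lambda^2/m_Q^2$. In two-dimensional QCD at large $N_c$ it holds at the endpoint, with the coefficient $1/N_c$, but on no interval of $z$. For direct production it is replaced by (\ref{D})--(\ref{plateau}), and the bound (\ref{lower}) shows that the violation persists in the soft region however heavy the quark is.

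Reciprocity therefore does not follow from momentum conservation and confinement alone. It depends on how the string is screened. These results do not determine the size of the violation in four-dimensional QCD.

\end{document}
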